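\documentclass[authoryear]{elsarticle}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\x}{\boldsymbol{x}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{frontmatter}
\title{Smoothness Estimation for Whittle--Mat\'ern Processes from Arbitrary Sampling Sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that maximizers of the Gaussian likelihood converge almost surely to the smoothness of a Whittle--Mat\'ern process on a closed Riemannian manifold for every sequence of distinct sampling sites.
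This confirms a conjecture of Korte-Stapff, Karvonen and Moulines, who treated quasi-uniform sites.
The result covers every smoothness $s_0>d/2$, unbounded search intervals, misspecified Sobolev kernels, and non-Gaussian processes with only two moments.
The estimator remains consistent when the magnitude and the range are estimated as well.
For Gaussian processes its error is then of order $n^{-1/2}$ uniformly over all sets of $n$ sites, which is optimal, and in dimensions up to three it is asymptotically normal under a weak separation condition.
The Gaussian results also hold for the Mat\'ern kernel on bounded subsets of $\R^d$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The Mat\'ern model describes a random field on $\R^d$ by a spectral density proportional to $\sigma^2(\tau+\lVert\omega\rVert^2)^{-s}$, with magnitude $\sigma^2$, range scale $\tau$ and smoothness $s>d/2$.
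Its counterpart on a closed $d$-dimensional Riemannian manifold is the Whittle--Mat\'ern process
\begin{equation}\label{eq:model}
u(x)=\sigma_0\sqrt{v(s_0,\tau_0)}\sum_{i=1}^\infty(\tau_0+\lambda_i)^{-s_0/2}\xi_ie_i(x).
\end{equation}
Here $(\lambda_i,e_i)$ are the eigenpairs of $-\Delta$, the function $v$ is a positive normalization, and the $\xi_i$ are i.i.d.\ with mean zero and variance one.
The smoothness governs the accuracy of kriging \citep{stein}, and it is usually estimated by maximizing a Gaussian likelihood.

If $s_0$ is known, the infill asymptotics of likelihood estimation require no uniformity of the sampling sites \citep{zhang,kaufman}.
For unknown $s_0$, all results that we know of restrict the sites.
\citet{chen} and \citet{petit} study periodic models on grids, \citet{loh} use quadratic variations on stratified, random and deformed lattice designs, and \citet{karvonen} considers deterministic functions at quasi-uniform sites.
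The closest work is that of \citet{kkm}.
For quasi-uniform sites and a bounded search interval, with magnitude and range held fixed, they prove consistency in probability if $s_0>d$, and almost sure consistency if $u$ is Gaussian.
They conjecture that the assumption on the sites is unnecessary.

More recently, \citet{simas} proved consistency and asymptotic normality of the joint maximum likelihood estimator of magnitude and smoothness for a class of stationary Gaussian fields.
Their sites form a regular grid, and the remaining parameters are fixed.
\citet{castruccio} analyses a spectral estimator for continuous or gridded data.
\citet{qaqish} give a sharp theory for all Mat\'ern parameters when the sites cover a cube at a prescribed rate and the observations have a positive nugget, which leads to slower rates.

We consider noiseless observations at arbitrary distinct sites and prove the following.
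\begin{enumerate}
\item \textsc{Theorem}~\ref{thm:main}: The conjecture of \citet{kkm} is true.
Their restrictions to $s_0>d$ and to bounded intervals can be removed as well, and the convergence is always almost sure.
\item \textsc{Theorems}~\ref{thm:joint}, \ref{thm:rate} and~\ref{thm:clt}: Consistency persists when all three parameters are estimated.
In the Gaussian case we obtain the optimal rate for arbitrary sites in every dimension.
For $d\le3$ we obtain a central limit theorem that covers, for example, independent random sites.
\end{enumerate}
In informal terms, the main statements are these.

\begin{theorem*}
Let $s_0>d/2$ and let $x_1,x_2,\dots$ be any distinct points.
\begin{enumerate}
\item If $\hat s_n$ maximizes the Gaussian likelihood of a monotone family of Sobolev kernels over an interval containing $s_0$, then $\hat s_n\to s_0$ almost surely.
\item If $u$ is Gaussian and $(s,\sigma^2,\tau)$ are estimated jointly, with $s$ and $\tau$ in compact intervals, then $\P(\sqrt n\,|\hat s_n-s_0|\ge x)\le Ce^{-cx}$ with constants that depend neither on $n$ nor on the points.
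\end{enumerate}
\end{theorem*}

The sites need not be dense. They may lie on a curve, or converge to a single point arbitrarily fast.
For such sites neither term of the log-likelihood has a predictable order in $n$, so the separate estimates of \citet{kkm} are unavailable.
We instead compare the two terms with each other through the eigenvalues of one kernel matrix relative to another.
For non-Gaussian data the key step is an anti-concentration bound that holds for every linear combination of point values.
We do not treat noise, and for joint estimation we assume that the covariance family is correctly specified.

Section~\ref{sec:background} fixes the setting, and Section~\ref{sec:process} proves two small ball estimates.
Section~\ref{sec:mle} contains the main results, and Section~\ref{sec:euclid} transfers them to $\R^d$.
Three technical proofs are in the Appendix.

We write $A\preceq B$ if $B-A$ is positive semi-definite.
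The symbol $\lVert\cdot\rVert$ denotes the Euclidean or operator norm, and $\lVert\cdot\rVert_F$ and $\lVert\cdot\rVert_{\tr}$ denote the Frobenius and trace norms.
Positive constants $c$ and $C$ may change between lines.
They may depend on the manifold, the law of $u$, the kernel family and the parameter intervals, but \emph{never on $n$ or on the sites}.

\section{Setting and Background}\label{sec:background}

Let $\M$ be a connected closed smooth Riemannian manifold of dimension $d$, and let $\{e_i\}$ be an orthonormal basis of real eigenfunctions of $-\Delta$.
Fix $d/2<s_-<s_0<s_+<\infty$ and $0<\tau_-\le\tau_0\le\tau_+<\infty$.

\subsection{Function Spaces}

For $s\ge0$ and $\tau>0$ put $\lVert f\rVert_{s,\tau}^2=\sum_i(\tau+\lambda_i)^s\langle f,e_i\rangle_{L_2}^2$ and $\lVert f\rVert_s=\lVert f\rVert_{s,1}$.
These norms define the Sobolev space $H^s$.
For an integer $m$, the norm $\lVert f\rVert_m$ is equivalent to $\sum_{j\le m}\lVert\nabla^jf\rVert_{L_2}$.
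H\"older's inequality gives
\begin{equation}\label{eq:holder}
\lVert f\rVert_{s,\tau}\le\lVert f\rVert_0^{1-s/s'}\lVert f\rVert_{s',\tau}^{s/s'},\qquad 0<s\le s'.
\end{equation}
By the local Weyl law of \citet{hormander}, $\sum_{\lambda_i\le L}e_i(x)^2=c_dL^{d/2}+O(L^{(d-1)/2})$ uniformly in $x$.
Summing over dyadic blocks and bounding the jumps, we obtain for $p>d/2$ and $r\le1$
\begin{equation}\label{eq:weyl}
\sum_{\lambda_i>r^{-2}}\lambda_i^{-p}e_i(x)^2\le C_pr^{2p-d}
\qquad\text{and}\qquad
e_i(x)^2\le C(1+\lambda_i)^{(d-1)/2}.
\end{equation}

\subsection{Kernels}

For distinct sites $\x=(x_1,\dots,x_n)$ write $f(\x)=(f(x_1),\dots,f(x_n))^\top$.
The Whittle--Mat\'ern kernel matrices are
\[
A_{s,\tau}=\sum_{i}(\tau+\lambda_i)^{-s}e_i(\x)e_i(\x)^\top,\qquad s>d/2.
\]
They are positive definite, and
\begin{equation}\label{eq:dual}
a^\top A_{s,\tau}a=\sup\{(a^\top f(\x))^2:\lVert f\rVert_{s,\tau}\le1\}.
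\end{equation}
For $a\ne0$ the function $s\mapsto\log a^\top A_{s,\tau}a$ is convex by H\"older's inequality. Hence
\[
\kappa(a;s,s',\tau)=\frac1{s'-s}\log\frac{a^\top A_{s,\tau}a}{a^\top A_{s',\tau}a},
\]
extended continuously to $s=s'$, is non-increasing in $s$ and in $s'$.
It is at least $\log\tau$, and it should be thought of as the typical value of $\log\lambda_i$ seen by the functional $f\mapsto a^\top f(\x)$.
Set
\[
\kappa_j(s,s',\tau)=\min_{\dim U=j}\ \max_{a\in U\setminus\{0\}}\kappa(a;s,s',\tau),\qquad 1\le j\le n.
\]
By the Courant--Fischer theorem,
\begin{equation}\label{eq:eig}
A_{s',\tau}^{-1}A_{s,\tau}\ \text{ has the eigenvalues }\ e^{(s'-s)\kappa_j(s,s',\tau)},\quad 1\le j\le n,
\end{equation}
and $-A_{s,\tau}^{-1}\partial_sA_{s,\tau}$ has the eigenvalues $\kappa_j(s,s,\tau)$.
A bound on $\kappa(a)$ or $\kappa_j$ written without these arguments is asserted \emph{for all} $s,s'\in[s_-,s_++1]$ and $\tau\in[\tau_-,\tau_+]$.

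For positive definite $A$ and $B$, let $\varrho(A,B)$ be the Euclidean norm of the vector of log-eigenvalues of $A^{-1}B$.
This is the distance of the Riemannian metric $\lVert A^{-1/2}(\mathrm dA)A^{-1/2}\rVert_F$.
It is invariant under congruence and satisfies
\begin{equation}\label{eq:emi}
\varrho(A,B)\ge\lVert\log A-\log B\rVert_F ;
\end{equation}
see \citet[Section~6.1]{bhatia}.

\subsection{Sampling Sites}\label{sec:sites}

Let $q_{\x}$ be the minimum of $1$ and the smallest distance between two sites.
Fix $r_0\le1$ below a quarter of the injectivity radius and put $r_k=r_0e^{-k/2}$ for integers $k\ge0$.
Let $N_k$ be the largest size of an $r_k$-separated subset of $\x$, that is, a subset with mutual distances at least $r_k$.
Then $N_k=n$ for large $k$, and comparison of volumes gives a constant $D\ge e$ such that
\begin{equation}\label{eq:doubling}
N_k\le N_{k+1}\le DN_k\qquad\text{and}\qquad 1\le N_k\le Ce^{kd/2}.
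\end{equation}

We also need cutoff functions at a scale $r\le r_0$.
Take a maximal $r$-separated subset of $\x$, and let $B_l$ be the balls of radius $2r$ around its points.
These balls have bounded overlap.
Let $\varphi_l$ be a rescaled smooth bump with values in $[0,1]$, supported in $B_l$ and equal to one on the concentric ball of radius $r$.
The functions $\chi_l=\varphi_l\prod_{l'<l}(1-\varphi_{l'})$ are supported in $B_l$ and satisfy $|\nabla^j\chi_l|\le C_jr^{-j}$.
Their sum $\chi$ takes values in $[0,1]$ and equals one at every site.

\section{Small Ball Estimates for Whittle--Mat\'ern Processes}\label{sec:process}

The series \eqref{eq:model} converges at each $x$, almost surely and in mean square.
The data vector $y=u(\x)$ has covariance
\[
\Sigma_0=e^{\eta_0}A_{s_0,\tau_0},\qquad\text{where } e^{\eta_0}=\sigma_0^2v(s_0,\tau_0).
\]
The $\xi_i$ may be discrete, so a linear combination of the data that depended on only a few of them could vanish with substantial probability.
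The next result excludes this.

\begin{proposition}\label{prop:anti}
For all $a\ne0$ and $\epsilon>0$,
\[
\P\big(|a^\top y|\le\epsilon\,(a^\top\Sigma_0a)^{1/2}\big)\le Cn^{1/4}\epsilon^{1/(4s_0+1)}.
\]
\end{proposition}

\begin{proof}
Assume $a^\top A_{s_0,\tau_0}a=1$.
The standardized variable is $X=\sum_i\alpha_i\xi_i$ with $\alpha_i=(\tau_0+\lambda_i)^{-s_0/2}a^\top e_i(\x)$.
For $L\ge\max\{\tau_0,r_0^{-2}\}$ put $b_i=(L+\lambda_i)^{-s_0/2}a^\top e_i(\x)$. Then
\[
|b_i|\le|\alpha_i|\qquad\text{and}\qquad\lVert b\rVert^2=a^\top A_{s_0,L}a\ge(\tau_0/L)^{s_0}.
\]

We show that no entry of $b$ is dominant.
Fix $i$, let $\chi$ be the cutoff at scale $r=(L+\lambda_i)^{-1/2}$, and put $f=\chi e_i$.
The support of $f$ has volume at most $Cnr^d$, so \eqref{eq:weyl} gives $\lVert f\rVert_0^2\le Cnr$.
Also $\lVert f\rVert_0\le1$.
For an integer $m\ge2s_0$, the Leibniz rule and $\lVert\nabla^je_i\rVert_{L_2}\le Cr^{-j}$ give
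$\lVert f\rVert_{m,L}\le C(L^{m/2}\lVert f\rVert_0+\lVert f\rVert_m)\le Cr^{-m}$.
Applying \eqref{eq:holder} twice,
\[
\lVert f\rVert_{s_0,L}^2\le\lVert f\rVert_0\lVert f\rVert_{2s_0,L}\le C(nr)^{1/2}r^{-2s_0}.
\]
Since $f(\x)=e_i(\x)$, it follows from \eqref{eq:dual} that
\[
|b_i|=r^{s_0}|a^\top f(\x)|\le r^{s_0}\lVert f\rVert_{s_0,L}\lVert b\rVert\le Cn^{1/4}L^{-1/8}\lVert b\rVert\eqqcolon h.
\]

Let $\mathcal Q(X,h)=\sup_x\P(x\le X\le x+h)$.
The Kolmogorov--Rogozin inequality \citep{rogozin} states that, for independent $X_i$ and $0<h_i\le h$,
\[
\mathcal Q\Big(\sum_iX_i,h\Big)\le Ch\Big(\sum_ih_i^2\big(1-\mathcal Q(X_i,h_i)\big)\Big)^{-1/2}.
\]
It extends to convergent series, because adding an independent term does not increase $\mathcal Q$.
Take $X_i=\alpha_i\xi_i$ and $h_i=|b_i|$, omitting zero terms.
We have $\mathcal Q(X_i,h_i)\le\mathcal Q(\xi_1,1)<1$, since a variable of unit variance is not supported in an interval of length one.
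Thus $\P(|X|\le h/2)\le Ch/\lVert b\rVert\le Cn^{1/4}L^{-1/8}$, while $h/2\ge cL^{-(4s_0+1)/8}$.
For small $\epsilon$, choose $L$ so that the last quantity equals $\epsilon$.
For other $\epsilon$ the claim is trivial.
\end{proof}

The second estimate is a standard consequence of conditioning and convex concentration; see \citet{rv} for related bounds.
We include a proof because we need the factor $1-\epsilon$ under two moments.

\begin{lemma}\label{lem:ball}
Let $w_i\in\R^n$ satisfy $\sum_iw_iw_i^\top\preceq\Lambda I$, and put $T=\sum_i\lVert w_i\rVert^2$ and $X=\sum_i\xi_iw_i$.
For $0<\epsilon<1$,
\[
\P\big(\lVert X\rVert^2<(1-\epsilon)T\big)\le C_\epsilon\exp(-c_\epsilon T/\Lambda).
\]
\end{lemma}

\begin{proof}
By passing to the limit, it suffices to treat finite sums.
Choose $b$ such that $\P(|\xi_1|\le b)\ge1-\epsilon/8$ and the conditional variance of $\xi_1$ given $|\xi_1|\le b$ is at least $1-\epsilon/4$.
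Let $G=\{i:|\xi_i|\le b\}$.
Since $\sum_i\lVert w_i\rVert^4\le\Lambda T$, Hoeffding's inequality gives $\sum_{i\in G}\lVert w_i\rVert^2\ge(1-\epsilon/4)T$ outside an event of probability $\exp(-\epsilon^2T/(32\Lambda))$.

Condition on such a set $G$ and on $(\xi_i)_{i\notin G}$.
Then $\E\lVert X\rVert^2\ge(1-\epsilon/4)^2T$, and $\lVert X\rVert$ is a convex $\sqrt\Lambda$-Lipschitz function of independent variables in $[-b,b]$.
By \citet[Theorem~6.6]{talagrand}, it deviates from its median by $x$ or more with probability at most $4\exp(-x^2/(16b^2\Lambda))$.
Integrating this bound shows that the median is at least $(1-\epsilon/4)\sqrt T-8b\sqrt\Lambda$.
If $8b\sqrt\Lambda\le\epsilon\sqrt T/8$, take $x=\epsilon\sqrt T/8$ and use $\sqrt{1-\epsilon}\le1-\epsilon/2$.
Otherwise $T/\Lambda$ is bounded and the claim is trivial.
\end{proof}

\section{Gaussian Maximum Likelihood Estimation}\label{sec:mle}

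The Gaussian log-likelihood of a positive definite matrix $K$ is
\[
\ell(K)=-\frac n2\log(2\pi)-\frac12\log\det K-\frac12y^\top K^{-1}y.
\]
We use it whether or not $u$ is Gaussian. Maximizers are understood to be chosen measurably.

\subsection{Norm and Determinant Bounds}

We begin with a lower bound for the quadratic form that is valid for every matrix.

\begin{proposition}\label{prop:quad}
Let $K$ be positive definite, let $\mu_1\le\dots\le\mu_n$ be the eigenvalues of $K^{-1}\Sigma_0$, and put
\[
M=\max\{n^{1/4},\log\mu_n\},\qquad T=\sum_{j=1}^n\min\{\mu_j,M^2\}.
\]
For $0<\epsilon<1$ and constants independent of $K$,
\[
\P\big(y^\top K^{-1}y<(1-\epsilon)T-\epsilon n\big)\le C_\epsilon e^{-c_\epsilon M}.
\]
\end{proposition}

\begin{proof}
Write $K^{-1}=\sum_j\mu_ja_ja_j^\top$ with $a_j^\top\Sigma_0a_k=\delta_{jk}$.
Then $y^\top K^{-1}y=\sum_j\mu_jz_j^2$, where the $z_j=a_j^\top y$ are linear forms in $\{\xi_i\}$ with orthonormal coefficient sequences.

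If $M=n^{1/4}$, we may assume $T\ge\epsilon n$.
Apply Lemma~\ref{lem:ball} to the vector with entries $\min\{\mu_j,M^2\}^{1/2}z_j$, with $\Lambda=\sqrt n$.

Otherwise $\mu_n=e^M$ and $T\le nM^2\le M^6$, so the event implies $|z_n|\le M^3e^{-M/2}$.
By Proposition~\ref{prop:anti} its probability is at most $CM(M^3e^{-M/2})^{1/(4s_0+1)}\le Ce^{-cM}$.
\end{proof}

The variable $y^\top\Sigma_0^{-1}y/n$ is non-negative with mean one, so the case $K=\Sigma_0$ implies
\begin{equation}\label{eq:lln}
y^\top\Sigma_0^{-1}y/n\to1\quad\text{in probability}.
\end{equation}

The geometry of the sites enters through the next lemma.
It says that the number of directions with $\kappa(a)$ below about $k$ is comparable to $N_k$.
The proof is in the Appendix.

\begin{lemma}\label{lem:subspaces}
There is an integer $C_1\ge1$, independent of the sites, such that for each $k\ge0$ there are subspaces $W_k,U_k\subset\R^n$ with
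\begin{align*}
\operatorname{codim}W_k&\le C_1N_k,&\kappa(a)&\ge k-C_1\quad\text{for }a\in W_k\setminus\{0\},\\
\dim U_k&\ge N_k/2,&\kappa(a)&\le k+C_1\quad\text{for }a\in U_k\setminus\{0\}.
\end{align*}
Moreover, if $N_k=n$, then $\sum_je^{c(\kappa_j-k)}\le Cn$.
\end{lemma}

\begin{proposition}\label{prop:kappa}
The following bounds hold for all sets of distinct sites.
\begin{enumerate}[label=(\roman*)]
\item $\kappa_j\ge(2/d)\log j-C$ for $1\le j\le n$.
\item If $n$ exceeds a constant $n_0$, there is a number $\kappa_*=\kappa_*(\x)$ such that $\kappa_j\le\kappa_*-1$ for at least $cn$ indices and $\kappa_j\ge\kappa_*+1$ for at least $cn$ indices.
\item $\kappa_n\le C\log(n/q_{\x})$ for $n\ge2$. If $q_{\x}\ge bn^{-1/d}$, then $\sum_j(\kappa_j-(2/d)\log n)^2\le C_bn$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:subspaces},
\begin{equation}\label{eq:count}
\kappa_j\ge k-C_1\ \text{ if }j>C_1N_k,\qquad\kappa_j\le k+C_1\ \text{ if }j\le\lceil N_k/2\rceil.
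\end{equation}
Part (i) follows from this, $N_k\le Ce^{kd/2}$ and $\kappa_j\ge\log\tau_-$.

For (ii), let $k$ be the largest integer with $C_1N_k\le n/2$, and put $h=2C_1+2$.
By \eqref{eq:doubling}, for $n>n_0$ this $k$ exists, is at least $h$, and satisfies $N_{k-h}\ge D^{-h-1}N_{k+1}\ge cn$.
Take $\kappa_*=k-C_1-1$ and apply \eqref{eq:count} at the scales $k$ and $k-h$.

For (iii), use the last assertion of the lemma with the least $k$ for which $r_k\le q_{\x}$, so that $k\le2\log(1/q_{\x})+1$.
This bounds $\kappa_n$ and the contribution of the positive terms $\kappa_j-(2/d)\log n$.
The negative terms are controlled by (i) and $\sum_j\log^2(n/j)\le2n$.
\end{proof}

\subsection{Estimation of the Smoothness Parameter}

Let $J\subset(d/2,\infty)$ be any interval containing $s_0$.
As in \citet{kkm}, consider kernels $\{K_s\}_{s\in J}$ whose reproducing kernel Hilbert spaces $\mathcal H^s$ equal $H^s$ up to equivalent norms, and for which $\lVert f\rVert_{\mathcal H^s}\le C\lVert f\rVert_{\mathcal H^{s'}}$ whenever $s\le s'$.
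Formula \eqref{eq:dual} holds for any reproducing kernel with its own norm.
Hence there are constants $C_s$ and $C_0$, independent of the sites, such that
\begin{equation}\label{eq:family}
C_s^{-1}A_{s,\tau_0}\preceq K_s(\x)\preceq C_sA_{s,\tau_0}
\qquad\text{and}\qquad
K_{s'}(\x)\preceq C_0K_s(\x)\quad\text{for }s\le s'.
\end{equation}

\begin{theorem}\label{thm:main}
Let $u$ be given by \eqref{eq:model} with $s_0>d/2$, and let $x_1,x_2,\dots$ be any sequence of distinct points in $\M$.
Assume \eqref{eq:family}, and let $\hat s_n$ maximize $\ell(K_s(\x))$ over $s\in J$. Then
\[
\hat s_n\to s_0\quad\text{almost surely}.
\]
If $C_s$ is bounded for $s$ near $s_0$, then also $\hat s_n-s_0=O_\P(1/\log n)$, uniformly over the sites.
\end{theorem}

After normalization, the quadratic form turns out to be at least a multiple of the square of the gain in the log-determinant.
Oversmoothing therefore cannot pay off, however large that gain is.
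Undersmoothing is excluded by Proposition~\ref{prop:kappa}(i).

\begin{proof}
The estimator minimizes $F_n=Q_n-\psi_n$, where
\[
Q_n(s)=\frac1ny^\top K_s(\x)^{-1}y,\qquad\psi_n(s)=\frac1n\log\frac{\det\Sigma_0}{\det K_s(\x)}.
\]

\emph{Step 1: a uniform lower bound.}
For an integer $l\ge0$, consider the deterministic set $J_l=\{s\in J:l\le\psi_n(s)<l+1\}$.
Let $s'\in J_l$ and use the notation of Proposition~\ref{prop:quad} with $K=K_{s'}(\x)$.
Then $M\ge l$. Since $\log\mu_j\le\min\{\sqrt{\mu_j},M\}$, we also have
\[
nl\le\sum_j\log\mu_j\le\sqrt{nT}.
\]
Taking $\epsilon=1/2$ gives $Q_n(s')\ge(l^2-1)/2$ outside an event of probability $C\exp(-c\max\{n^{1/4},l\})$.
Outside that event, \eqref{eq:family} gives $Q_n(s)\ge(l^2-1)/(2C_0)$ for all $s\ge s'$.
Take $s'=\min J_l$ if the minimum exists. Otherwise let $s'$ decrease to $\inf J_l$ and use Fatou's lemma.
In both cases the bound holds on all of $J_l$ with the same exceptional probability.
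Summing over $l$, we obtain an event $E_n$ with $\P(E_n)\ge1-C\exp(-cn^{1/4})$ on which
\begin{equation}\label{eq:coercive}
F_n(s)\ge c\,\psi_n(s)^2-C\quad\text{for all }s\in J\text{ with }\psi_n(s)\ge0.
\end{equation}
Almost surely, $E_n$ occurs for all large $n$. Note also that $F_n\ge-\psi_n$ always.

\emph{Step 2: determinants.}
By \eqref{eq:family}, $|\psi_n(s_0)|\le C$, and $\psi_n(s')\ge\psi_n(s)-\log C_0$ whenever $s\le s'$.
For $s<s'$ in $J\cap[s_-,s_+]$, \eqref{eq:eig} and Proposition~\ref{prop:kappa}(i) give
\begin{equation}\label{eq:det}
\psi_n(s')-\psi_n(s)\ge(s'-s)\Big(\frac2d\log n-C\Big)-\log(C_sC_{s'}).
\end{equation}

\emph{Step 3: comparison values.}
Fix a small $\delta>0$.
We have $\E Q_n(s_0)\le C$. If $s_0-\delta\in J$, then
\[
\E Q_n(s_0-\delta)\le\frac{C_\delta}n\sum_je^{-\delta\kappa_j(s_0,s_0-\delta,\tau_0)}\le C_\delta n^{-2\delta/d}.
\]
The quantity $nQ_n(s)=\sup_a(2a^\top y-a^\top K_s(\x)a)$ is non-decreasing in $n$, so $Q_n\le2Q_{2^k}$ for $2^{k-1}<n\le2^k$.
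Markov's inequality along $n=2^k$ and the Borel--Cantelli lemma show that, almost surely for all large $n$,
\[
Q_n(s_0)\le(\log n)^{3/2}\qquad\text{and}\qquad Q_n(s_0-\delta)\le1.
\]

\emph{Step 4: conclusion.}
The following holds almost surely for all large $n$, simultaneously in $s\in J$.
If $s\ge s_0+\delta$, Step 2 gives $\psi_n(s)\ge(2\delta/d)\log n-C_\delta$.
Then \eqref{eq:coercive} yields $F_n(s)\ge c_\delta\log^2n>F_n(s_0)$.
If $s\le s_0-2\delta$, then $s_0-\delta\in J$ and
\[
F_n(s)\ge-\psi_n(s)\ge-\psi_n(s_0-\delta)+\frac{2\delta}d\log n-C_\delta>F_n(s_0-\delta).
\]
Hence $s_0-2\delta<\hat s_n<s_0+\delta$ eventually, which proves the first claim.

Suppose now that $C_s$ is bounded near $s_0$, and fix $x>0$.
For large $n$, Step 2 shows that $|s-s_0|\ge x/\log n$ implies $|\psi_n(s)|\ge2x/d-C$.
On $E_n$ we have $F_n\ge|\psi_n|-C$, and so $|\psi_n(\hat s_n)|\le F_n(s_0)+C\le Q_n(s_0)+C$.
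By Markov's inequality, $\P(|\hat s_n-s_0|\ge x/\log n)\le C/x+C\exp(-cn^{1/4})$.
\end{proof}

\begin{remark}
The rate $1/\log n$ cannot be improved under these assumptions, because the magnitude may be wrong.
Take $K_s(\x)=A_{s,\tau_0}$, $J=[s_-,s_+]$ and quasi-uniform sites, so that $|\kappa_j|\le C\log n$.
If $\hat s_n-s_0=o_\P(1/\log n)$, then \eqref{eq:eig} and \eqref{eq:lln} give $F_n(\hat s_n)\to e^{\eta_0}-\eta_0$ in probability.
At $s_1=s_0-1/\log n$, Proposition~\ref{prop:kappa}(i) gives $\E Q_n(s_1)\le e^{\eta_0-2/d}+o(1)$.
Thus, with probability bounded away from zero, $F_n(s_1)\le e^{\eta_0-1/d}-\eta_0+C$, where $C$ does not depend on $\eta_0$.
For large $\eta_0$ this contradicts the minimality of $F_n(\hat s_n)$.
\end{remark}

\subsection{Joint Estimation of Smoothness, Magnitude and Range}

In terms of the microergodic parameter $e^\eta=\sigma^2v(s,\tau)$, the full model consists of the matrices
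\begin{equation}\label{eq:full}
\Sigma=e^\eta A_{s,\tau},\qquad(\eta,s,\tau)\in\R\times[s_-,s_+]\times[\tau_-,\tau_+].
\end{equation}
From now on $(\hat\eta_n,\hat s_n,\hat\tau_n)$ maximizes $\ell(\Sigma)$ over this set.
A maximizer exists almost surely, because $y\ne0$ by Proposition~\ref{prop:anti} and $\eta$ can be profiled out.
The sites may now be chosen afresh for each $n$.

For $n>n_0$ write $s=s_0+t$ and $\eta=\eta_0+\alpha+t\kappa_*$, and put $\Sigma_{0,\tau}=e^{\eta_0}A_{s_0,\tau}$.
The log-eigenvalues of $\Sigma_{0,\tau}^{-1}\Sigma$ are $\alpha+t(\kappa_*-\kappa_j(s_0,s,\tau))$.
By Proposition~\ref{prop:kappa}(ii),
\begin{equation}\label{eq:gap}
\text{at least $cn$ log-eigenvalues of $\Sigma_{0,\tau}^{-1}\Sigma$ have modulus at least }|\alpha|+|t|.
\end{equation}
So a change of magnitude cannot hide a change of smoothness.
The influence of the range is measured by
\[
\beta=\Big(\sum_{k\ge0}N_ke^{-2k}\Big)^{1/2}.
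\]
Since $N_k\le\min\{n,Ce^{kd/2}\}$, we have $\beta=o(\sqrt n)$ uniformly over the sites.
The next two propositions are proved in the Appendix.

\begin{proposition}\label{prop:range}
Let $n>n_0$. For parameters as in \eqref{eq:full}, we have $\varrho(A_{s,\tau},A_{s,\tau'})\le C\beta|\tau-\tau'|$ and
\[
\beta|\tau-\tau_0|+\sqrt n\,(|\alpha|+|t|)\le C\big(1+\varrho(\Sigma,\Sigma_0)\big).
\]
\end{proposition}

\begin{proposition}\label{prop:entropy}
Let $n>n_0$, $R\ge1$ and $0<\epsilon\le1$.
Let $\mathcal G(R)$ be the set of matrices \eqref{eq:full} with $\varrho(\Sigma,\Sigma_0)\le R$ and $|t|\ge n^{-1/2}$.
Then every subset of $\mathcal G(R)$ contains an $\epsilon$-net for $\varrho$ with at most $(CR/\epsilon)^6$ elements.
\end{proposition}

\begin{theorem}\label{thm:joint}
Let $u$ be given by \eqref{eq:model}. For arbitrary distinct sites, the joint estimator satisfies $\hat s_n\to s_0$ in probability.
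\end{theorem}

\begin{proof}
For $\Sigma$ in \eqref{eq:full}, define $\mu_j$ and $M$ as in Proposition~\ref{prop:quad} with $K=\Sigma$.
The estimator minimizes $F(\Sigma)=y^\top\Sigma^{-1}y-\sum_j\log\mu_j$.
Fix $0<\delta<1$.
By \eqref{eq:lln}, it suffices to find $c_\delta\in(0,1)$ such that, with probability tending to one, $F(\Sigma)\ge(1+c_\delta)n$ whenever $|t|\ge\delta$.

We may discard the matrices with $\sum_j\log\mu_j<-2n$.
The others satisfy $\varrho(\Sigma,\Sigma_0)\le\sum_j|\log\mu_j|\le2nM+2n\le4nM$.
For each integer $k\ge n^{1/4}$, those with $|t|\ge\delta$ and $\lceil M\rceil=k$ therefore contain an $\epsilon$-net of size $(Cnk/\epsilon)^6$.
Since $\sum_{k\ge n^{1/4}}(nk)^6e^{-c_\epsilon k}\to0$, with probability tending to one the lower bound of Proposition~\ref{prop:quad} holds at all points of all these nets.

If $\varrho(\Sigma',\Sigma)\le\epsilon$, then $(\Sigma')^{-1}\succeq e^{-\epsilon}\Sigma^{-1}$ and the log-determinants differ by at most $\epsilon\sqrt n$.
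For a net point $\Sigma$ and such a $\Sigma'$ we get
\[
F(\Sigma')\ge\sum_j\big[(1-2\epsilon)\min\{\mu_j,M^2\}-\log\mu_j\big]-2\epsilon n.
\]
For small $\epsilon$ and large $n$, a bracket with $\mu_j>M^2$ is at least $M^2/2-M\ge2$.
Any other bracket equals $x-\log x+\log(1-2\epsilon)$ with $x=(1-2\epsilon)\mu_j$.
So every bracket is at least $1-C\epsilon$.
It is at least $1+c\delta^2-C\epsilon$ if $|\log\mu_j|\ge\delta/2$ and $\epsilon$ is small compared with $\delta$.

By \eqref{eq:emi} and the Hoffman--Wielandt inequality, the ordered log-eigenvalues of $\Sigma^{-1}\Sigma_0$ and $\Sigma^{-1}\Sigma_{0,\tau}$ are at Euclidean distance at most $\varrho(\Sigma_0,\Sigma_{0,\tau})\le C\beta=o(\sqrt n)$.
Hence \eqref{eq:gap} gives $|\log\mu_j|\ge\delta/2$ for at least $cn$ indices when $n$ is large.
Thus $F(\Sigma')\ge n(1+c\delta^2-C\epsilon)$, and it remains to take $\epsilon$ small.
\end{proof}

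\subsection{The Gaussian Case}

\begin{theorem}\label{thm:rate}
Let $u$ be Gaussian. For all $n$, all sets of $n$ distinct sites and all $x>0$, the joint estimator satisfies
\[
\P\big(\sqrt n\,|\hat s_n-s_0|\ge x\big)\le Ce^{-cx}.
\]
The rate is optimal. If $q_{\x}\ge bn^{-1/d}$ and $n$ is large, then for every estimator $\tilde s$ there is a parameter in \eqref{eq:full} under which $\P(\sqrt n\,|\tilde s-s|\ge1/2)\ge c_b$.
\end{theorem}

\begin{proof}
We use the likelihood ratio method of \citet{ih}.
Put $Z(\Sigma)=e^{\ell(\Sigma)-\ell(\Sigma_0)}$ and $Y=Z^{1/12}$.
If $l_j$ are the log-eigenvalues of $\Sigma_0^{-1}\Sigma$, a Gaussian integral gives
\begin{equation}\label{eq:affinity}
\E Z(\Sigma)^{1/2}=\prod_j\cosh(l_j/2)^{-1/2}\le\sqrt2\,e^{-\varrho(\Sigma,\Sigma_0)/4}.
\end{equation}
The inequality holds because $x\mapsto\log\cosh\sqrt x$ is concave and vanishes at zero, and is therefore subadditive.

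Join two matrices $\Sigma$ and $\Sigma'$ by the path $\Sigma(r)=\Sigma^{1/2}e^{rX}\Sigma^{1/2}$, $0\le r\le1$, where $\lVert X\rVert_F=\varrho(\Sigma,\Sigma')$.
Under $\mathcal N(0,\Sigma(r))$, the derivative $\partial_r\log Z(\Sigma(r))$ has the law of $(z^\top Xz-\tr X)/2$ with $z$ standard Gaussian.
Changing measure gives $\E|\partial_rY(\Sigma(r))|^{12}\le C\lVert X\rVert_F^{12}$, and hence
\begin{equation}\label{eq:lip}
\lVert Y(\Sigma)-Y(\Sigma')\rVert_{L_{12}(\P)}\le C\varrho(\Sigma,\Sigma').
\end{equation}

Let $n>n_0$, $R\ge1$ and $\mathcal S=\{\Sigma\in\mathcal G(2R):\varrho(\Sigma,\Sigma_0)\ge R\}$.
For $k\ge0$ take $2^{-k}\epsilon$-nets $\mathcal S_k\subset\mathcal S$ from Proposition~\ref{prop:entropy}, and link each point of $\mathcal S_{k+1}$ to a nearest point of $\mathcal S_k$.
By continuity, $\sup_{\mathcal S}Y\le\max_{\mathcal S_0}Y+\Xi$, where $\Xi$ is the sum over $k$ of the largest absolute increment along a link.
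By \eqref{eq:lip},
\[
\lVert\Xi\rVert_{L_{12}(\P)}\le C\sum_k(2^kR/\epsilon)^{1/2}2^{-k}\epsilon\le C(R\epsilon)^{1/2}.
\]
Markov's inequality, \eqref{eq:affinity} and the choice $\epsilon=e^{-R/48}$ give
\[
\P\Big(\sup_{\mathcal S}Z\ge1\Big)\le C(R/\epsilon)^6e^{-R/4}+C(R\epsilon)^6\le CR^6e^{-R/8}.
\]
The fitted matrix $\hat\Sigma$ satisfies $Z(\hat\Sigma)\ge1$.
For $x$ above a constant, $\sqrt n\,|\hat s_n-s_0|\ge x$ implies $\varrho(\hat\Sigma,\Sigma_0)\ge cx\ge1$ by Proposition~\ref{prop:range}.
Summing over $R=2^kcx$ proves the tail bound.
Bounded $x$ and $n\le n_0$ are covered by enlarging $C$.

For optimality, take $t=n^{-1/2}$, $\tau=\tau_0$ and $\eta=\eta_0+(2t/d)\log n$.
By Proposition~\ref{prop:kappa}(iii), $\varrho(\Sigma,\Sigma_0)\le C_b$.
The Hellinger affinity in \eqref{eq:affinity} is then at least $\exp(-\varrho(\Sigma,\Sigma_0)^2/16)\ge c_b$.
The two error probabilities of any test between $\Sigma_0$ and $\Sigma$ sum to at least half the squared affinity, which gives the claim.
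\end{proof}

For the limit law, let $\kappa_j^0=\kappa_j(s_0,s_0,\tau_0)$, let $\bar\kappa$ be their average, and put $V_n=\sum_j(\kappa_j^0-\bar\kappa)^2$.
Then $V_n/2$ is the Fisher information for $s$ when $\eta$ is unknown and $\tau$ is known.
Proposition~\ref{prop:kappa}(ii) gives $V_n\ge cn$ for $n>n_0$.

\begin{theorem}\label{thm:clt}
Let $u$ be Gaussian, and assume that $d\le3$ or $\tau_-=\tau_+$.
If $\log(1/q_{\x})=o(n^{1/6})$, then
\[
\Big(\sqrt{V_n/2}\,(\hat s_n-s_0),\ \sqrt{n/2}\,\big[\hat\eta_n-\eta_0-\bar\kappa(\hat s_n-s_0)\big]\Big)\to\mathcal N(0,I_2)\quad\text{in distribution}.
\]
\end{theorem}

Independent sites with a bounded density satisfy the separation condition almost surely, because $\P(q_{\x}<n^{-4/d})\le Cn^{-2}$.

\begin{proof}
Put $\Lambda=\log(n/q_{\x})=o(n^{1/6})$ and work in the region $|s-s_0|\le1/\Lambda$.
By Theorem~\ref{thm:rate}, $\hat t=\hat s_n-s_0=O_\P(n^{-1/2})$, so $\hat s_n$ lies in this region with probability tending to one.
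If $\tau_-=\tau_+$, ignore all derivatives in $\tau$ below.

Let $\gamma=(s_0-s_-)/2$.
Proposition~\ref{prop:kappa}(iii) gives $A_{s'-\gamma,\tau}\preceq e^{C'\Lambda}A_{s',\tau}$ for $s'\in\{s,s+1\}$.
For $w\ge\tau_-$ and $i\le3$ we have $|\log w|^i\le C(\Lambda^i+e^{-C'\Lambda}w^\gamma)$, as one sees by comparing $\log w$ with $2C'\Lambda/\gamma$.
Inserting $w=\tau+\lambda_l$ in the series for $A_{s,\tau}$ yields
\[
\pm\partial_s^iA_{s,\tau}\preceq C\Lambda^iA_{s,\tau},\qquad\pm\partial_\tau\partial_s^iA_{s,\tau}\preceq C\Lambda^iA_{s+1,\tau}.
\]
For $d\le3$, Proposition~\ref{prop:kappa}(i) gives $\tr(A_{s,\tau}^{-1}A_{s+1,\tau})\le C\sum_{j\le n}j^{-2/d}\le Cn^{1/3}$.
The matrix $G=A_{s_0,\tau_0}^{-1/2}A_{s,\tau}A_{s_0,\tau_0}^{-1/2}$ therefore satisfies
\[
cI\preceq G\preceq CI,\qquad\lVert\partial_s^iG\rVert\le C\Lambda^i,\qquad\lVert\partial_\tau\partial_s^iG\rVert_{\tr}\le C\Lambda^in^{1/3}.
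\]

Let $z=\Sigma_0^{-1/2}y$. The likelihood equations for $\eta$ and $s$ read
\[
e^{\eta-\eta_0}=\frac{z^\top G^{-1}z}n,\qquad z^\top Bz=0,\qquad\text{where } B=G^{-1}(\partial_sG)G^{-1}-\frac{\tr(G^{-1}\partial_sG)}nG^{-1}.
\]
By the product rule, $\lVert\partial_s^iB\rVert\le C\Lambda^{i+1}$ and $\lVert\partial_\tau\partial_s^iB\rVert_{\tr}\le C\Lambda^{i+1}n^{1/3}$ for $i\le2$.
We have $\E|z^\top Xz|\le\lVert X\rVert_{\tr}$ for symmetric $X$.
Integrating in $\tau$ thus shows that $z^\top\partial_s^iB(s_0,\tau)z$ varies by $O_\P(\Lambda^{i+1}n^{1/3})$ over $[\tau_-,\tau_+]$.

The matrix $B_0=B(s_0,\tau_0)$ has eigenvalues $\bar\kappa-\kappa_j^0$.
Differentiating the identity $\tr(GB)=0$ gives $\tr\partial_sB(s_0,\tau_0)=-V_n$.
A Taylor expansion in $s$ now yields
\[
0=z^\top B_0z+O_\P(\Lambda n^{1/3})+\hat t\,\big(-V_n+O_\P(\Lambda^2\sqrt n)\big)+O_\P(\Lambda^3).
\]
Hence $V_n\hat t=z^\top B_0z+o_\P(\sqrt n)$.
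The same expansion applied to $G^{-1}$ gives $ne^{\hat\eta_n-\eta_0}=\lVert z\rVert^2+n\bar\kappa\hat t+o_\P(\sqrt n)$.
As $\bar\kappa\hat t=O_\P(\Lambda/\sqrt n)$, it follows that
\[
\hat\eta_n-\eta_0-\bar\kappa\hat t=\lVert z\rVert^2/n-1+o_\P(n^{-1/2}).
\]
In an eigenbasis of $B_0$, the variables $z^\top B_0z$ and $\lVert z\rVert^2-n$ are weighted sums of independent centred $\chi_1^2$ variables.
They are uncorrelated, with variances $2V_n$ and $2n$.
Since $\lVert B_0\rVert\le C\Lambda=o(\sqrt{V_n})$, Lyapunov's theorem completes the proof.
\end{proof}

We have not determined the limit law when $d\ge4$ and the range is estimated, nor the rate in Theorem~\ref{thm:joint} for non-Gaussian processes.

\section{Results for the Euclidean Mat\'ern Kernel}\label{sec:euclid}

Let the sites lie in a fixed bounded subset of $\R^d$, and redefine
\[
(A_{s,\tau})_{jk}=\frac1{(2\pi)^d}\int_{\R^d}(\tau+\lVert\omega\rVert^2)^{-s}e^{\mathrm i\omega^\top(x_j-x_k)}\,\mathrm d\omega.
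\]
This is the usual Mat\'ern covariance matrix up to a positive factor that depends on $(s,\tau)$.

\begin{corollary}
Let $u$ be a centred Gaussian Mat\'ern process, so that $\Sigma_0=e^{\eta_0}A_{s_0,\tau_0}$.
Then Theorems~\ref{thm:main}, \ref{thm:rate} and~\ref{thm:clt} hold for distinct sites in any bounded subset of $\R^d$.
\end{corollary}

\begin{proof}
Replace sums over $\lambda_i$ by integrals over $\omega$, and use the Bessel potential norms on $\R^d$.
Formulas \eqref{eq:holder}, \eqref{eq:dual} and \eqref{eq:eig} and the monotonicity of $\kappa$ are unchanged.
Boundedness of the set gives \eqref{eq:doubling}.
The first bound in \eqref{eq:weyl} becomes $\int_{\lVert\omega\rVert>1/r}\lVert\omega\rVert^{-2p}\,\mathrm d\omega=C_pr^{2p-d}$.
The second bound in \eqref{eq:weyl} and the expansion \eqref{eq:model} enter Section~\ref{sec:mle} only through Proposition~\ref{prop:quad}.
In its proof the $z_j$ are now independent standard Gaussian variables.
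So Lemma~\ref{lem:ball} applies to them directly, and $\P(|z_n|\le\epsilon)\le\epsilon$ replaces Proposition~\ref{prop:anti}.
\end{proof}

\appendix

\section{Proofs for Section~\ref{sec:mle}}

\subsection{Proof of Lemma~\ref{lem:subspaces}}

The first half is local polynomial approximation.
The second is an averaged form of the Bernstein inequality of \citet{nww}, and it uses bump functions as in \citet{karvonen}.

Fix an integer $m\ge s_++1$ and numbers $d/2<p<p'<s_-$.
By monotonicity,
\[
\kappa(a;m,m+1,\tau)\le\kappa(a;s,s',\tau)\le\kappa(a;p,p',\tau).
\]
Replacing $\tau$ by $1$ changes the outer terms by a bounded amount.
It therefore suffices to bound them for $\tau=1$, and we drop $\tau$ from the notation.
Put $r=r_k$, so that $2\log(1/r)=k+2\log(1/r_0)$.

Take the cutoffs $\chi_l$ of Section~\ref{sec:sites} at scale $r$. There are at most $N_k$ of them.
Let $W_k$ consist of all $a$ such that $a^\top(\chi_lP)(\x)=0$ for every $l$ and every polynomial $P$ of degree at most $m$ in normal coordinates on $B_l$.
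Its codimension is at most $CN_k$.
For $f\in H^{m+1}$, the Bramble--Hilbert lemma \citep[Lemma~4.3.8]{brenner} provides such polynomials $P_l$ with
\[
\lVert f-P_l\rVert_{H^j(B_l)}\le Cr^{m+1-j}\lVert f\rVert_{H^{m+1}(B_l)},\qquad0\le j\le m.
\]
By the Leibniz rule and bounded overlap, $g=\sum_l\chi_l(f-P_l)$ satisfies $\lVert g\rVert_m\le Cr\lVert f\rVert_{m+1}$.
For $a\in W_k$ we have $a^\top f(\x)=a^\top g(\x)$, so \eqref{eq:dual} gives $a^\top A_{m+1}a\le Cr^2a^\top A_ma$.
That is, $\kappa(a;m,m+1)\ge k-C$.

Next take an $r$-separated subset of $N_k$ sites, and let $\tilde A_s$ be the corresponding submatrix of $A_s$.
Given $a\in\R^{N_k}$, let $f$ be a sum of disjoint rescaled bumps of radius $r/2$ that takes the values $a$ on this subset.
Then $\lVert f\rVert_j\le Cr^{d/2-j}\lVert a\rVert$ for $j=0$ and $j=m$, and by \eqref{eq:holder} also for $j=p'$.
Hence \eqref{eq:dual} gives $\tilde A_{p'}\succeq cr^{2p'-d}I$.
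Splitting the series for $\tilde A_p$ at $\lambda_i=r^{-2}$ and using \eqref{eq:weyl}, we obtain
\[
\tilde A_p\preceq Cr^{-2(p'-p)}\tilde A_{p'}+E,\qquad E\succeq0,\qquad\tr E\le CN_kr^{2p-d}.
\]
Consequently
\[
\tr(\tilde A_{p'}^{-1}\tilde A_p)\le CN_ke^{(p'-p)k}.
\]
At least half of the eigenvalues of $\tilde A_{p'}^{-1}\tilde A_p$ are thus at most $2Ce^{(p'-p)k}$.
Their eigenvectors, extended by zeros, span a space $U_k$ on which $\kappa(a;p,p')\le k+C$.
If $N_k=n$, the trace bound and \eqref{eq:eig} give the last assertion with $c=p'-p$. \qed

\subsection{Proof of Proposition~\ref{prop:range}}

Since $\partial_\tau A_{s,\tau}=-sA_{s+1,\tau}$, the path $\tau\mapsto A_{s,\tau}$ has squared speed $s^2\sum_je^{-2\kappa_j(s,s+1,\tau)}$.
Group the indices into $j\le C_1N_0$ and the blocks $C_1N_k<j\le C_1N_{k+1}$.
By \eqref{eq:count} the sum is at most $C\beta^2$, which proves the first claim.

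Put $R=\varrho(\Sigma,\Sigma_0)$. We will show that
\begin{equation}\label{eq:tau}
\beta|\tau-\tau_0|\le C(1+R).
\end{equation}
Then $\varrho(\Sigma,\Sigma_{0,\tau})\le C(1+R)$ by the triangle inequality, and \eqref{eq:gap} gives the bound on $|\alpha|+|t|$.
To prove \eqref{eq:tau}, we separate the three parameters by testing at three scales.

\emph{Choice of scales.}
Call $k$ a record if $N_le^{-l}\le N_ke^{-k}$ for all $0\le l\le k$.
If $k'$ is the last record not exceeding $k$, then $N_ke^{-2k}\le N_{k'}e^{-2k'}e^{-(k-k')}$. Hence
\begin{equation}\label{eq:records}
\beta^2\le2\sum_{k\text{ record}}N_ke^{-2k}.
\end{equation}
For an integer $h\ge0$ let $g(h)=\lceil h\log D+\log(4C_1)\rceil$, which exceeds $h$.
If $k\ge g(h)$ is a record, the space $E_h=U_{k-h}\cap W_{k-g(h)}$ satisfies
\[
\dim E_h\ge\tfrac12D^{-h}N_k-C_1e^{-g(h)}N_k\ge\tfrac14D^{-h}N_k,
\]
and $k-g(h)-C_1\le\kappa(a)\le k-h+C_1$ for $a\in E_h\setminus\{0\}$.
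Set $h_1=0$ and $h_2=g(0)+2C_1+1$, and let $h_3>h_2$ be a constant to be chosen.

\emph{A bound at one record.}
Let $\epsilon_1\ge\dots\ge\epsilon_n$ be the moduli of the log-eigenvalues of $\Sigma_0^{-1}\Sigma$.
For a record $k\ge g(h_3)$ put $j_k=\lceil D^{-h_3}N_k/4\rceil$.
The eigenvectors with index at least $j_k$ span a space of codimension $j_k-1$.
This space contains a non-zero vector $a_i\in E_{h_i}$ for each $i=1,2,3$. For these vectors,
\begin{equation}\label{eq:three}
\Big|\log\frac{a_i^\top\Sigma a_i}{a_i^\top\Sigma_0a_i}\Big|=\big|\eta-\eta_0-tX_i-(\tau-\tau_0)e^{-k}Y_i\big|\le\epsilon_{j_k}.
\end{equation}
Here $X_i=\kappa(a_i;s_0,s,\tau)$, and $Y_i$ is the average of $s_0\exp(k-\kappa(a_i;s_0,s_0+1,\tau'))$ over $\tau'$ between $\tau_0$ and $\tau$.
With $C'=s_0e^{g(h_2)+C_1}$ we have
\[
X_1-X_2\ge1,\qquad|X_1-X_3|\le g(h_3)+2C_1,\qquad0<Y_1,Y_2\le C',\qquad Y_3\ge s_0e^{h_3-C_1}.
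\]
Let $\omega=|\tau-\tau_0|e^{-k}$. Taking differences in \eqref{eq:three} gives
\[
|t|\le2\epsilon_{j_k}+C'\omega,\qquad(s_0e^{h_3-C_1}-C')\,\omega\le2\epsilon_{j_k}+(g(h_3)+2C_1)|t|.
\]
Because $g$ grows linearly, we can fix $h_3$ so large that these two inequalities imply $\omega\le C\epsilon_{j_k}$.

\emph{Summation.}
Since $j_k$ is comparable to $N_k$,
\[
(\tau-\tau_0)^2N_ke^{-2k}\le Cj_k\epsilon_{j_k}^2\le C\sum_{j_k/2\le j\le j_k}\epsilon_j^2.
\]
From one record to the next, $N_k$ grows by a factor of at least $e$.
Each $j$ therefore occurs in a bounded number of these sums, and their total is at most $CR^2$.
The records below $g(h_3)$ contribute a bounded amount to \eqref{eq:records}.
This proves \eqref{eq:tau}. \qed

\subsection{Proof of Proposition~\ref{prop:entropy}}

The derivative of $A_{s,\tau}$ in $s$, measured in the metric $\varrho$, has no bound that is uniform over the sites.
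We use an ordering of the matrices instead.
It suffices to cover $\mathcal G(R)$ by $(CR/\epsilon)^6$ sets of diameter at most $C\epsilon$.

By Proposition~\ref{prop:range}, $\alpha$ and $\tau$ range over intervals of lengths $CR/\sqrt n$ and $CR/\beta$.
Rounding each of them to a grid of $CR/\epsilon$ points, with $t$ fixed, moves $\Sigma$ by at most $\epsilon$.
Fix a grid point $(\alpha,\tau)$.
By congruence invariance and the triangle inequality, it remains to cover the matrices
\[
G(t)=e^{t\kappa_*}A_{s_0,\tau}^{-1/2}A_{s_0+t,\tau}A_{s_0,\tau}^{-1/2}
\quad\text{with}\quad
1\le\sqrt n\,|t|\le R',\quad\lVert\log G(t)\rVert_F\le R',
\]
where $R'=CR$.

We can write $G(t)=\sum_ib_i^tw_iw_i^\top$ with $b_i=e^{\kappa_*}/(\tau+\lambda_i)$ and $\sum_iw_iw_i^\top=I$.
The inequality of \citet{hansen} states that $V^*X^pV\preceq(V^*XV)^p$ for a bounded positive operator $X$, a contraction $V$ and $0<p\le1$.
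Applying it to the truncated series and passing to the limit gives
\begin{equation}\label{eq:jensen}
G(t)\preceq G(t')^{t/t'}\qquad\text{for }0<t/t'\le1.
\end{equation}

Split the range of $t$ into at most $C(R/\epsilon)\log(2R)$ intervals, on each of which $1\le t/t_1\le1+\epsilon/R'$ for the endpoint $t_1$ nearest to zero.
On one such interval put $H(t)=G(t)^{t_1/t}$.
Then $\varrho(H(t),G(t))\le\epsilon$ and $\varrho(H(t),I)\le R'$.
Powers with exponent in $(0,1]$ are operator monotone, so \eqref{eq:jensen} gives $H(t)\preceq H(t')$ for $|t|\le|t'|$.

For any ordered triple $H_1\preceq H_2\preceq H_3$ of positive definite matrices,
\[
\varrho(H_1,H_3)^2\ge\varrho(H_1,H_2)^2+\varrho(H_2,H_3)^2.
\]
Indeed, by congruence we may take $H_2=I$.
Then $\log H_1\preceq0\preceq\log H_3$, so $\tr(\log H_1\log H_3)\le0$, and \eqref{eq:emi} gives the inequality.
It follows that an $\epsilon$-separated set of matrices $H(t)$ has at most $1+(2R'/\epsilon)^2$ elements.
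The balls of radius $2\epsilon$ around a maximal such set cover the corresponding matrices $G(t)$.
Altogether we have used at most $C(R/\epsilon)^5\log(2R)\le(CR/\epsilon)^6$ sets. \qed

\end{document}
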